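\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\fus{\circledast}
\def\G{{\cal G}}
\def\C{{\cal C}}
\def\Or{{\cal O}}
\def\F{{\cal F}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\jp{\tfrac{1}{2}}
\def\Ad{\mathrm{Ad}}
\def\la{\langle}
\def\ra{\rangle}
\def\noi{\noindent}

\begin{document}

\begin{center}
{\Large \bf Global decoupling of WZNW defects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klim\v c\'\i k described the moduli space of flat connections on a surface with $k$ handles, $n\ge1$ boundaries and $m$ Wilson lines as a reduced quasi-Hamiltonian fusion product. We show that, for boundaries and Wilson lines, fusion can be replaced by the ordinary direct product. A global symplectomorphism turns each boundary but one into $T^*G$ times free chiral bosons, and each Wilson line whose conjugacy class is a flag manifold into a coadjoint orbit. It changes the current on the remaining boundary only on an arbitrarily short arc. In genus zero this removes all cross terms, for arbitrary Wilson lines if $G=SU(N)$ and for generic ones in general. No other Wilson line splits off as a compact symplectic factor, and no handle splits off at all, even up to homotopy.
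\end{abstract}

\section{Introduction}

The phase spaces of WZNW models with branes and defect lines are moduli spaces of flat connections. This was found for the bulk model in \cite{EMSS}, for open strings in \cite{GTT}, and for defects and permutation branes in \cite{S}. The symplectic forms contain many cross terms, which couple the defects to each other and to the chiral fields.

\medskip

\noi Building on \cite{AMM}, Klim\v c\'\i k \cite{K} traced all these terms to quasi-Hamiltonian fusion. Let $G$ be a compact, simple, connected and simply connected Lie group. Consider a surface with $k$ handles, $n\ge 1$ boundaries and $m$ Wilson lines with holonomies in conjugacy classes $\C_1,\dots,\C_m$. By \cite[Theorem 5 and its Corollary]{K}, its moduli space is
\be M_{nmk}=\bigl(\underbrace{W^-\fus\dots\fus W^-}_{n}\fus\,\C_1^-\fus\dots\fus\C_m^-\fus\underbrace{{\bf D}(G)\fus\dots\fus{\bf D}(G)}_{k}\bigr)_e,\label{A}\ee
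where $W$ is the chiral WZNW model and ${\bf D}(G)$ is the internally fused double. Quasi-Hamiltonian descriptions are also available for quilted surfaces \cite{LS}, general structure groups \cite{Me} and twisted connections \cite{T}. They all account for the cross terms. The question studied here is whether a global change of variables can remove them.

\medskip

\noi The closest earlier result is the decoupling transformation of Alekseev and Malkin \cite{AM}, adapted to the groups $G\ltimes\G^*$ in \cite{MS}. It writes the form for a closed surface as a sum of forms on dressing orbits and Heisenberg doubles. The variables of \cite{AM} come from the Gauss factorisation, which exists only on a dense open subset of the complex group, and a reduction must still be performed. A reduction also remains in Jeffrey's description of the punctured sphere with small holonomies \cite{J}, and in the description of the open string in \cite{GTT}.

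\medskip

\noi We obtain an actual direct product. Say that a conjugacy class is of \underline{flag type} if the centraliser of one of its elements is the centraliser of an element of $\G={\rm Lie}(G)$. All regular classes are of flag type, and so are all classes of $SU(N)$. To such a class $\C_i$ we attach a coadjoint orbit $\Or_i$ of the same dimension, and we write $\Or_i^-$ for this orbit with the opposite Kirillov form. Let $V=L\G/\G$ be the phase space of $\dim G$ free chiral bosons without zero modes. If $\C_1,\dots,\C_j$ are of flag type, we prove that there is a symplectomorphism
\be M_{nmk}\;\cong\; M_{1,m-j,k}\times (T^*G\times V)^{n-1}\times\Or_1^-\times\dots\times\Or_j^- .\label{B}\ee
In particular, in genus zero and with all classes of flag type,
\be M_{nm0}\;\cong\; LG/G\times (T^*G\times V)^{n-1}\times\Or_1^-\times\dots\times\Or_m^- .\label{C}\ee
The right-hand side of (\ref{C}) has no cross terms, no constraint and no further quotient. The maps are defined on the whole space of smooth fields, with no smallness assumption on the holonomies. They preserve the current on the remaining boundary outside an arc, which may be taken as short as we please.

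\medskip

\noi One would like to remove the handles too. We prove that this is impossible: $M_{nmk}$ is never homotopy equivalent to $M_{n,m,k-1}\times X$, whatever the space $X$. We also show that a Wilson line splits off as a compact symplectic factor \emph{only} if it is of flag type, and we determine when $LG/G$ is a factor of $M_{nmk}$ up to homotopy. We do not decide whether a class which is not of flag type can sometimes be traded for a non-compact symplectic factor (see Remark 2).

\medskip

\noi Our method for Wilson lines is to switch a defect off while the chiral field passes through it. The motion of the defect is governed by a time-dependent version of the boundary equation of an open WZNW string \cite{KS}. The idea is suggested by the absorption of the impurity spin in the Kondo problem \cite{AL,BG}, and the outcome is a classical counterpart of the local equivalence of positive energy representations \cite{Wa}. We organise the computations with \v Severa's group of pairs \cite{Sev}.

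\medskip

\noi Section 2 fixes the conventions. Section 3 shows that the reduced fusion with $W^-$ is unchanged by a homotopy of a compact quasi-Hamiltonian factor. Section 4 decouples the boundaries, and Section 5 proves formula (\ref{B}). Section 6 contains the obstructions. In Section 7 we return to the WZNW defects and write down the change of variables explicitly.

\section{Quasi-Hamiltonian spaces and pairs}

We follow the conventions of \cite{K}. Thus $(.,.)$ is a definite invariant form on $\G$, $\theta$ and $\bar\theta$ are the left and right Maurer--Cartan forms, and $\eta=\frac1{12}(\theta,[\theta,\theta])$. The de Rham differential is $\delta$, and $\partial=\partial_\sigma$. For a $G$-valued quantity $g$ we write
$$\theta_g=g^{-1}\delta g,\qquad\bar\theta_g=\delta g\,g^{-1},\qquad A_g=g^{-1}\partial g,\qquad J_g=\partial g\,g^{-1},$$
and we call $J_g$ the current of $g$. All fields are smooth, and symplectic means closed and weakly non-degenerate. Our maps between Fr\'echet manifolds, and their inverses, are built from pointwise operations, differentiation and the solution of ordinary differential equations, so they are smooth. Identities between forms are checked on finite-dimensional families of fields.

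\medskip

\noi A quasi-Hamiltonian space \cite{AMM} is a $G$-manifold $Q$ with an equivariant map $\mu:Q\to G$ and an invariant two-form $\Omega$ such that
\be\delta\Omega=-\mu^*\eta,\quad\ \iota(\zeta_Q)\Omega=\jp\mu^*(\theta+\bar\theta,\zeta),\quad\ \ker\Omega=\{\zeta_Q:\Ad_\mu\zeta=-\zeta\}.\label{qh}\ee
If $\Ad_\mu\zeta=-\zeta$ then $\mu^*\bar\theta(\zeta_Q)=2\zeta$. Hence
\be\ker\Omega\cap\ker d\mu=0.\label{reg}\ee
A symplectic manifold is quasi-Hamiltonian for the trivial action and $\mu=e$. Fusion with it is the direct product.

\medskip

\noi By a \emph{pair} on a manifold we mean any $P=(\mu,\Omega)$ consisting of a map to $G$ and a two-form. Pairs form a group \cite[Section 3.2]{Sev}:
$$(\mu_1,\Omega_1)(\mu_2,\Omega_2)=\bigl(\mu_1\mu_2,\ \Omega_1+\Omega_2+\jp(\theta_{\mu_1},\bar\theta_{\mu_2})\bigr),\qquad(\mu,\Omega)^{-1}=(\mu^{-1},-\Omega).$$
The map $P\mapsto\delta\Omega+\mu^*\eta$ is a homomorphism, and we call $P$ \emph{closed} if it lies in the kernel. The pair of a fusion product $Q_1\fus Q_2$ is $P_1P_2$, and the pair of $Q^-$ is $P^{-1}$. We abbreviate $[g]=(g,0)$ and $\la\Omega\ra=(e,\Omega)$. The elements $\la\Omega\ra$ are central, and
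\be [l][r]^{-1}=[lr^{-1}]\,\la\beta(l,r)\ra,\qquad\beta(l,r):=-\jp(\theta_l,\theta_r).\label{beta}\ee

\noi The chiral WZNW model $W$ is the space of maps $l:\bR\to G$ with $2\pi$-periodic current. An element $c\in G$ acts by $l\mapsto lc^{-1}$, and the pair is \cite[Theorem 2]{K}
\be P_W(l)=[l(2\pi)]^{-1}[l(0)]\Bigl\la\int_0^{2\pi}w(l)\,d\sigma\Bigr\ra,\qquad w(l):=\jp(\theta_l,\partial\theta_l).\label{W}\ee
The reversal $l(\sigma)\mapsto l(2\pi-\sigma)$ identifies $W$ with $W^-$.

\medskip

\noi For a current $J$ on an interval $[\sigma_0,\sigma_1]$, choose $l$ with $J_l=J$ and put
$$T(J)=[l(\sigma_1)][l(\sigma_0)]^{-1}\Bigl\la-\int_{\sigma_0}^{\sigma_1}w(l)\,d\sigma\Bigr\ra .$$
This does not depend on the choice of $l$. Indeed, for $\sigma$-independent $c$ we have $[lc]=[l][c]\la\jp(\bar\theta_c,\theta_l)\ra$ and $w(lc)=w(l)+\jp\partial(\bar\theta_c,\theta_l)$, and the corrections cancel. Clearly $T$ is multiplicative under subdivision of the interval, with later intervals standing on the left.

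Let $Z$ be any quasi-Hamiltonian space. The condition $l(0)=e$ is a global slice for the action on $Z\fus W^-$, and on this slice $P_W(l)^{-1}=T(J_l)$. The unit-level reduction $(Z\fus W^-)_e$ is therefore the set of $(z,J)\in Z\times L\G$ at which the group component of $P_Z(z)T(J)$ is $e$. Its symplectic form $\omega$ is given by
\be P_Z(z)\,T(J)=\la\omega\ra.\label{red}\ee
Since the right-hand side is central, the factors on the left may be permuted cyclically. The moment map of the loop group action is $-J\,d\sigma$ \cite[Theorem 3]{K}. When $Z$ is a point we get $M_{100}=LG/G$.

\medskip

\noi Both of our constructions use a pointwise form of the familiar chiral splitting of the WZNW symplectic form \cite{G}. For a family of paths $g$, put $\eta_g=\iota(\partial)g^*\eta=\frac14(A_g,[\theta_g,\theta_g])$.

\medskip

\noi{\bf Lemma 1}: {\it Let $l,r$ be families of paths. Put $g=lr^{-1}$ and $p=J_l-\jp J_g=\Ad_gJ_r+\jp J_g$. Then}
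\begin{align}
\eta_l-\eta_r&=\eta_g+\partial\beta(l,r)-\jp\delta\bigl((A_r,\theta_l)-(A_l,\theta_r)\bigr),\label{L1}\\
w(l)-w(r)&=\eta_g+\partial\beta(l,r)-\delta(p,\bar\theta_g).\label{L2}
\end{align}

\begin{proof}
Let $d$ be the differential on the product of the parameter space with the $\sigma$-interval. There (\ref{beta}) gives $l^*\eta-r^*\eta=g^*\eta+d\beta$. Contracting with $\partial$ and using Cartan's formula, we get (\ref{L1}). From $\delta A_l=\partial\theta_l+[A_l,\theta_l]$ and $\delta\theta_l=-\jp[\theta_l,\theta_l]$ we find $w(l)=\eta_l-\jp\delta(A_l,\theta_l)$. Now (\ref{L2}) follows from (\ref{L1}), because $\jp(A_l+A_r,\theta_l-\theta_r)=(p,\bar\theta_g)$.
\end{proof}

\section{Homotopy invariance of the loop group equivalent}

In this section $Q$ is a compact manifold without boundary, and $G$ may be any compact connected group with a definite invariant form.

Let $\hat P=(\hat\mu,\hat\Omega)$ be a closed pair on $Q\times[\sigma_0,\sigma_1]$ whose restrictions $P_\sigma=(\mu_\sigma,\Omega_\sigma)$ to the slices all satisfy (\ref{reg}). No group action on $Q$ is assumed. Given a current $J$ on $[\sigma_0,\sigma_1]$, consider the following equation for a path $x(\sigma)$ in $Q$:
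\be\hat\Omega(\partial\hat x,v)=\bigl(J-\jp J_g,\ \mu_\sigma^*\bar\theta(v)\bigr)\qquad\text{for all }v\in T_{x(\sigma)}Q.\label{eom}\ee
Here $\hat x(\sigma)=(x(\sigma),\sigma)$ and $g=\hat\mu(\hat x)$. Define the outgoing current by
\be J'=\Ad_{g^{-1}}(J-J_g).\label{out}\ee

\noi{\bf Lemma 2}: {\it Equation (\ref{eom}) has a unique solution for each initial point. The map $(x(\sigma_0),J)\mapsto(x(\sigma_1),J')$ is a diffeomorphism of $Q\times C^\infty([\sigma_0,\sigma_1],\G)$, and
\be T(J)\,P_{\sigma_0}(x(\sigma_0))=P_{\sigma_1}(x(\sigma_1))\,T(J').\label{exch}\ee
On any subinterval where $\hat P$ is the pull-back of the pair of a quasi-Hamiltonian structure on $Q$, we have $J'=J$.}

\begin{proof}
Move the part of $J_g$ containing $\partial x$ to the left of (\ref{eom}). Then $\partial x$ enters through the bilinear form
$$b(v',v)=\Omega_\sigma(v',v)+\jp\bigl(\mu_\sigma^*\bar\theta(v'),\mu_\sigma^*\bar\theta(v)\bigr).$$
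If $b(v',\cdot)=0$, then $b(v',v')=0$, so $d\mu_\sigma(v')=0$ by definiteness. It follows that $v'\in\ker\Omega_\sigma$, and $v'=0$ by (\ref{reg}). Thus (\ref{eom}) is a smooth ordinary differential equation on a compact manifold, and its solutions exist on the whole interval.

By (\ref{out}), $J-\jp J_g=\Ad_gJ'+\jp J_g$. So (\ref{eom}) may also be read as an equation driven by $J'$, with the sign of the symmetric part of $b$ reversed. Solving it backwards from $x(\sigma_1)$, and recovering $J$ from (\ref{out}), gives the inverse map.

Now take a family of solutions. Choose $l$ with $J_l=J$ and put $r=g^{-1}l$, so that $J_r=J'$. Let $\Omega(\sigma)$ be the pull-back of $\Omega_\sigma$ by $x(\sigma)$. Cartan's formula, the closedness of $\hat P$ and (\ref{eom}) give $\partial\Omega=\delta(p,\bar\theta_g)-\eta_g$, where $p=J-\jp J_g$. By (\ref{L2}), the form $\Xi=\Omega-\beta(l,r)$ then satisfies
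$$\partial\Xi=w(r)-w(l).$$
By (\ref{beta}), $P_\sigma(x(\sigma))=[l][r]^{-1}\la\Xi\ra$. Hence the two sides of (\ref{exch}) are $[l(\sigma_1)][r(\sigma_0)]^{-1}$ multiplied by $\la\Xi(\sigma_0)-\int w(l)\ra$ and by $\la\Xi(\sigma_1)-\int w(r)\ra$, respectively. These are equal.

In the quasi-Hamiltonian case, let $\partial x$ be the generating vector field of $J(\sigma)$. Equivariance gives $J_g=J-\Ad_gJ$, and (\ref{eom}) becomes the second axiom in (\ref{qh}). So this is the solution, and (\ref{out}) gives $J'=J$.
\end{proof}

\noi{\bf Definition}: {\it Two quasi-Hamiltonian structures on $Q$ are homotopic if their pairs are the restrictions to the two ends of a closed pair on $Q\times[0,1]$.}

\medskip

\noi The two group actions need not be related. No equivariance or non-degeneracy is required of the intermediate slices.

\medskip

\noi{\bf Theorem 1}: {\it Let $Q_0$ and $Q_1$ be homotopic quasi-Hamiltonian structures on $Q$. Let $Y$ be any quasi-Hamiltonian space, possibly infinite-dimensional, and let $I\subset(0,2\pi)$ be a closed arc of positive length. There is a symplectomorphism
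$$(Q_0\fus Y\fus W^-)_e\longrightarrow(Y\fus Q_1\fus W^-)_e,\qquad(x,y,J)\mapsto(y,x',J'),$$
with $J'=J$ outside $I$.}

\begin{proof}
Let $P_0,P_1$ be the two pairs. We construct a diffeomorphism $(x,J)\mapsto(x',J')$ of $Q\times L\G$, with $J'=J$ outside $I$, such that
\be T(J)P_0(x)=P_1(x')T(J').\label{goal}\ee
Multiplying (\ref{goal}) on the left by $P_Y(y)$ and using (\ref{red}) then shows that the constraints and the symplectic forms correspond.

The slices of the homotopy may violate (\ref{reg}). We repair this by letting $Q$ interact with several parts of the arc at once. Choose an embedding $(\nu_2,\dots,\nu_N):Q\to\G^{N-1}$ whose components lie in a ball about $0$ on which $\exp$ is an immersion. Cut $I$ into consecutive arcs $I_1,\dots,I_N$ of equal length $\epsilon$, and identify each with $[0,\epsilon]$. Parametrise the homotopy $(\hat\mu,\hat\Omega)$ by $[0,\epsilon]$ so that it is stationary outside the middle third. Choose a smooth $\kappa:[0,\epsilon]\to[0,1]$ which vanishes near the ends and is positive on the closed middle third. If $\gamma$ is a primitive of $-\exp^*\eta$ on $\G$, then
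$$\Bigl((\hat\mu,e^{\kappa\nu_2},\dots,e^{\kappa\nu_N}),\ \hat\Omega+\sum_{a\ge2}(\kappa\nu_a)^*\gamma\Bigr)$$
is a closed pair for the group $G^N$. Its slices satisfy (\ref{reg}). Indeed, where $\kappa>0$ the map to $G^N$ is an immersion. Where $\kappa=0$ the slice is $Q_0$ or $Q_1$, with the last $N-1$ copies of $G$ acting trivially.

We now apply Lemma 2 three times. Write $J_a=J|_{I_a}$, and let $T_-$ and $T_+$ be the values of $T$ on the parts of $J$ before and after $I$.

First use the stationary pair $P_0$ on the interval before $I$. The current is unchanged, and we get $x_0$ with $T_-P_0(x)=P_0(x_0)T_-$.

Next use the $G^N$-pair, with initial point $x_0$ and current $(J_1,\dots,J_N)$. We get $x_1$ and $(J_1',\dots,J_N')$. Near the ends of each $I_a$ we have $J'_a=J_a$, and the same holds for the inverse map. So replacing each $J_a$ by $J_a'$ gives a smooth loop $J'$, and this step is a diffeomorphism of $Q\times L\G$. The group components of (\ref{exch}) show that $T(J'_a)=T(J_a)\la\rho_a\ra$ for $a\ge2$ and some two-forms $\rho_a$. The rest of (\ref{exch}) says that $T(J_1)P_0(x_0)=P_1(x_1)T(J_1')\la\sum\rho_a\ra$. Therefore
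$$T(J_N)\cdots T(J_2)\,T(J_1)P_0(x_0)=T(J'_N)\cdots T(J'_2)\,P_1(x_1)T(J_1').$$

Finally use the stationary pair $P_1$ and the current $J'$ on the interval from the end of $I_1$ to $2\pi$. This leaves $J'$ unchanged, moves $P_1$ to the left of $T_+T(J_N')\cdots T(J_2')$, and replaces $x_1$ by some $x'$. The three relations together give (\ref{goal}).
\end{proof}

\section{Fusion of two chiral WZNW models}

We equip $T^*G=\{(u,\zeta)\in G\times\G\}$ and $V=L\G/\G$ with the symplectic forms
$$-\delta(\zeta,\bar\theta_u)\qquad\text{and}\qquad\jp\int_0^{2\pi}(\delta v,\partial\delta v)\,d\sigma ,$$
and we let $G$ act trivially on both.

\medskip

\noi{\bf Theorem 2}: {\it For every closed arc $I\subset(0,2\pi)$ of positive length there is an isomorphism of quasi-Hamiltonian spaces
$$W^-\fus W^-\;\cong\;W^-\times T^*G\times V$$
under which the current of the second factor on the left agrees outside $I$ with the current of $W^-$ on the right.}

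\begin{proof}
It is enough to construct an isomorphism $W^-\fus W\cong W\times T^*G\times V$ which preserves the current of $W$ on a fixed neighbourhood of $\sigma=0$. Indeed, reversal replaces $W$ by $W^-$. Moreover, (\ref{W}) is invariant under orientation preserving diffeomorphisms of the circle fixing $0$, and these can shrink the complement of the neighbourhood into $I$.

By a \emph{broken} function we mean a smooth function on the disjoint union of $[0,\pi]$ and $[\pi,2\pi]$. A check denotes reflection of each half in its midpoint:
$$\check a(\sigma)=a(\pi-\sigma)\ \text{ on }[0,\pi],\qquad\check a(\sigma)=a(3\pi-\sigma)\ \text{ on }[\pi,2\pi].$$
We write $\check J_l$ for the reflection of $J_l$, so that $J_{\check l}=-\check J_l$. The fixed points of the reflection are the ends of $K=[\frac\pi2,\frac{3\pi}2]$. A broken function $a$ is a smooth loop if and only if both $a$ and $\check a$ are smooth across $\pi$.

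\medskip

\noi\emph{Step 1: a change of broken variables.} For $(r,l)\in W^-\times W$ put $g=lr^{-1}$. The point $(r,l)$ is determined by $l(0)$, $g$ and $J_r$. For the moment let $g$ and $J_r$ be arbitrary broken functions.

Fix a smooth map $\psi:G\to\G$ equal to $\log$ near $e$. Fix also a smooth function $\chi$ on $K$, equal to $1$ near the ends and to $0$ near $\pi$. Define $h$ and $f$ by
$$h=g\check g^{-1},\qquad f=e^{-\frac12\chi\psi(h)}g\ \text{ on }K,\qquad\check f=f.$$
At the fixed points $h=e$. Near them $h^{-1/2}g$ is reflection invariant, so it equals $f$ on both sides, and $f$ is smooth there. For each $\sigma$ the substitution $(g,\check g)\mapsto(h,f)$ is a diffeomorphism of $G\times G$. It follows that $g\mapsto(h,f)$ is a bijection onto the broken functions satisfying $\check h=h^{-1}$, $\check f=f$ and $h=e$ at the fixed points. Near those points the inverse is $g=h^{1/2}f$.

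Encode $J_r$ in the following covector field along the path $(g,\check g)$ in $G\times G$:
\be\Lambda=(J_r,\theta_g)+(\check J_r,\theta_{\check g})+\jp(A_g+A_{\check g},\theta_g-\theta_{\check g}).\label{Lam}\ee
As $J_r$ varies, $\Lambda$ runs exactly once through all reflection invariant covector fields. In the new coordinates it reads
\be\Lambda=(q,\bar\theta_h)+(F,\theta_f),\qquad\check q=-\Ad_{h^{-1}}q,\quad\check F=F,\label{Lam2}\ee
where the two conditions express the invariance.

Let $s$ be a broken path with current $J_s=q+\jp J_h$. The paths $h^{-1}s$ and $\check s$ have the same current $\Ad_{h^{-1}}(q-\jp J_h)$, and they agree at the fixed points. Hence
\be h=s\check s^{-1},\qquad q=J_s-\jp J_h=\jp(J_s-\Ad_h\check J_s).\label{hs}\ee
Conversely, for any broken $J_s$ these formulas define $h$ and $q$ with the required symmetries. We have obtained a bijection $(g,J_r)\mapsto(J_s,f,F)$, where the broken functions $J_s,f,F$ are subject only to $\check f=f$ and $\check F=F$.

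\medskip

\noi\emph{Step 2: matching conditions.} Near $\pi$ we have $f=g$. Since $\bar\theta_h=\Ad_g(\theta_g-\theta_{\check g})$ and $J_h=\Ad_g(A_g-A_{\check g})$, comparison of (\ref{Lam}) and (\ref{Lam2}) gives, near $\pi$,
\be f=g,\qquad F=J_r+\check J_r,\qquad J_s=J_g-\Ad_g\check J_r,\qquad\check J_s=\check J_l.\label{match}\ee
The last equality holds because the third says that $s$ has the current of $g\check r$, so that $\check s=h^{-1}s$ has the current of $\check l$.

The broken data come from $W^-\times W$ exactly when $g,J_r,\check J_r,\check J_l$ are smooth across $\pi$. By (\ref{match}) this happens exactly when $f,F,J_s,\check J_s$ are smooth across $\pi$, that is, when $f,F,J_s$ are smooth loops. In that case we take $s\in W$ with $s(0)=l(0)$.

We thus have a diffeomorphism $(r,l)\mapsto(s,f,F)$ onto $W\times E$, where $E$ is the space of reflection invariant smooth loops $(f,F)$. The action of $G$ does not change $g$ or $J_r$, so the map is equivariant for the trivial action on $E$. By (\ref{match}), $J_s=J_l$ on a fixed neighbourhood of $0$ in the circle.

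\medskip

\noi\emph{Step 3: the pairs.} Apply (\ref{L2}) to $(l,r)$ and to $(\check l,\check r)$, and apply (\ref{L1}) to $(g,\check g)$. Since $(p,\bar\theta_g)=(J_r+\jp A_g,\theta_g)$, the result is
$$w(l)-w(r)-w(\check l)+w(\check r)=\eta_h-\delta\Lambda+\partial\bigl(\beta(l,r)-\beta(\check l,\check r)+\beta(g,\check g)\bigr).$$
Subtract (\ref{L2}) for $(s,\check s)$, using (\ref{Lam2}) and (\ref{hs}). The right-hand side becomes $-\delta(F,\theta_f)+\partial\Theta$, where
$$\Theta=\beta(l,r)-\beta(\check l,\check r)+\beta(g,\check g)-\beta(s,\check s).$$
By (\ref{beta}),
\be[l][r]^{-1}[\check r][\check l]^{-1}=[s][\check s]^{-1}\la\Theta\ra.\label{Th}\ee
In particular $\Theta$ vanishes at the ends of $K$. Let $\Theta_-$ and $\Theta_+$ be its limits at $\pi$ from below and from above. Since $\int_K(w(l)-w(\check l))=\int_0^{2\pi}w(l)$, integration over $K$ gives
\be\int_0^{2\pi}\bigl(w(l)-w(r)-w(s)\bigr)d\sigma=\Theta_--\Theta_+-\delta\vartheta,\qquad\vartheta:=\int_K(F,\theta_f)\,d\sigma.\label{int}\ee
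Multiply the inverse of (\ref{Th}) at $\pi-$ by (\ref{Th}) at $\pi+$, and conjugate by $[l(0)]^{-1}=[s(0)]^{-1}$. We find
$$[r(0)]^{-1}[r(2\pi)][l(2\pi)]^{-1}[l(0)]=[s(2\pi)]^{-1}[s(0)]\la\Theta_+-\Theta_-\ra.$$
Together with (\ref{W}) and (\ref{int}), this says that
$$P_W(r)^{-1}P_W(l)=P_W(s)\la-\delta\vartheta\ra .$$

\noi\emph{Step 4: $(E,-\delta\vartheta)\cong T^*G\times V$.} Call a loop even or odd according to its behaviour under the reflection. An even loop $f$ is equivalent to its value $f(\frac\pi2)$ together with the arbitrary odd loop $A=A_f$. Fix a smooth function $\kappa$ equal to $1$ near $\frac\pi2$ and to $0$ near $\frac{3\pi}2$. Define $\phi$ on $K$ by $A_\phi=\kappa A$ and $\phi(\frac\pi2)=f(\frac\pi2)$. Put
$$u=\phi(\tfrac{3\pi}2),\quad\Pi(\sigma)=\int_\sigma^{3\pi/2}\Ad_fF,\quad\zeta=\Pi(\tfrac\pi2),\quad y=\Ad_{f^{-1}}\Pi-\kappa\,\Ad_{\phi^{-1}}\zeta .$$
Near $\frac\pi2$ we have $y=\Ad_{f^{-1}}(\Pi-\zeta)$, and near $\frac{3\pi}2$ we have $y=\Ad_{f^{-1}}\Pi$. Both expressions are odd about the point in question, so $y$ extends to a smooth odd loop.

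The map $(f,F)\mapsto(u,\zeta,A,y)$, with $A$ and $y$ odd, is bijective. Indeed, $u$ is $f(\frac\pi2)$ times a function of $A$, so $(u,A)$ determines $f$ and $\phi$. Then $\Pi=\Ad_f(y+\kappa\Ad_{\phi^{-1}}\zeta)$ has the right values at the ends of $K$, and $F=-\Ad_{f^{-1}}\partial\Pi$ extends to a smooth even loop.

We have $\partial\bar\theta_f=\Ad_f\delta A$ and $\partial\bar\theta_\phi=\kappa\Ad_\phi\delta A$. Integration by parts therefore gives
$$\vartheta=\bigl(\zeta,\bar\theta_f(\tfrac\pi2)\bigr)+\int_K(\Pi,\Ad_f\delta A)\,d\sigma=(\zeta,\bar\theta_u)+\int_K(y,\delta A)\,d\sigma .$$
Finally, let $v\in V$ have odd part $-\jp y$ and even part a primitive of $A$. This identifies the space of all $(A,y)$ with $V$, and $\jp\int_0^{2\pi}(\delta v,\partial\delta v)=-\int_K(\delta y,\delta A)$. So $-\delta\vartheta$ is the product form on $T^*G\times V$.
\end{proof}

\section{Wilson lines and the proof of formula (\ref{B})}

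We identify $\G^*$ with $\G$. The orbit $\Or_\lambda=\{\Ad_u\lambda\}$ carries the Kirillov form $\omega_\lambda=\jp(\lambda,[\theta_u,\theta_u])$. The conjugacy class $\C=\{ucu^{-1}\}$ carries the quasi-Hamiltonian pair $\bigl(ucu^{-1},\jp(\theta_u,\Ad_{c^{-1}}\theta_u)\bigr)$, see \cite{AMM,K}. The homotopy in the next lemma is a one-parameter version of the exponentiation of Hamiltonian spaces in \cite{AMM}.

\medskip

\noi{\bf Lemma 3}: {\it A class $\C$ of flag type contains an element $c=ze^\lambda$, where $z$ is central and $\lambda\in\G$ has the same centraliser as $c$. For any such $\lambda$, the space $\C$ is homotopic to $(\Or_\lambda,\omega_\lambda)$ with the trivial action.}

\begin{proof}
After conjugation, the centraliser $H$ of $c$ is generated by a maximal torus and the root subgroups of a set $\Delta$ of simple roots. Write $c=e^\xi$ with $\xi$ in the Lie algebra of the torus, and expand $\xi$ in fundamental coweights. Let $\xi_0$ be the sum of the terms indexed by $\Delta$. The roots in $\Delta$ are trivial on $c$, so all simple roots are trivial on $z=e^{\xi_0}$, and $z$ is central. The element $\lambda=\xi-\xi_0$ is annihilated by $\Delta$, so its centraliser contains $H$. This centraliser also commutes with $c=ze^\lambda$, so it equals $H$.

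Thus $\C=G/H=\Or_\lambda$ as manifolds. On $G\times[0,1]$, with coordinates $(u,t)$, consider
\begin{multline}
[u][ze^{t\lambda}][u]^{-1}\bigl\la\delta\bigl((t-1)(\lambda,\theta_u)\bigr)\bigr\ra\\
=\Bigl(z\,ue^{t\lambda}u^{-1},\ \jp(\theta_u,\Ad_{e^{-t\lambda}}\theta_u)+(1-t)\,\omega_\lambda\Bigr).\label{hom}
\end{multline}
The left-hand side is closed: the contributions of $[u]$ and $[u]^{-1}$ cancel, and $\eta$ vanishes on a curve. The right-hand side is $H$-basic, so it descends to $G/H\times[0,1]$. At $t=1$ it is the pair of $\C$, and at $t=0$ it is $(z,\omega_\lambda)$. Make this homotopy stationary near its ends, and continue it by moving $z$ to $e$ along a path in $G$.
\end{proof}

\noi For a class $\C_i$ of flag type we fix such a $\lambda$ and write $\Or_i=\Or_\lambda$. Fusion is commutative up to isomorphism \cite{AMM}, so the Wilson lines may be numbered in any order.

\medskip

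\noi{\bf Theorem 3}: {\it Let $n\ge1$, let $\C_1,\dots,\C_j$ be of flag type, and let $M_{1,m-j,k}$ be formed with the remaining classes. Choose a boundary and a closed arc $I\subset(0,2\pi)$ of positive length on it. Then there is a symplectomorphism
$$M_{nmk}\cong M_{1,m-j,k}\times(T^*G\times V)^{n-1}\times\Or_1^-\times\dots\times\Or_j^-$$
under which the current on the chosen boundary agrees outside $I$ with the current of $M_{1,m-j,k}$.}

\begin{proof}
Permute the factors of (\ref{A}) cyclically so that the copies of $W^-$ stand on the right, and number the boundaries so that the chosen one is last. Then $M_{nmk}=(\C_1^-\fus Y\fus W^-)_e$. Inverting the pairs in Lemma 3 shows that $\C_1^-$ is homotopic to $\Or_1^-$. Theorem 1 now gives
\be M_{nmk}\cong(Y\fus\Or_1^-\fus W^-)_e=M_{n,m-1,k}\times\Or_1^-.\label{one}\ee
Repeat this for $\C_2,\dots,\C_j$. Then apply Theorem 2 to the last two copies of $W^-$, $n-1$ times in succession. Each factor $T^*G\times V$ has trivial action and moment map $e$, so it passes through the fusion and the reduction as a direct factor. Every step preserves the last current outside $I$.
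\end{proof}

\noi{\bf Corollary}: {\it In genus zero, if all classes are of flag type, formula (\ref{C}) holds. For $G=SU(N)$ it holds for arbitrary Wilson lines.}

\medskip

\noi{\bf Remark 1}: The map (\ref{one}) is the identity on $Y$, so it preserves the currents of all other boundaries entirely. The arc $I$ cannot be dispensed with: the holonomy of the current is $e$ on $M_{100}$, but not on $M_{110}$ if $\C_1\ne\{e\}$. The assumption $n\geq 1$ is needed too, since for such $\C_1$ the space $M_{010}$ is empty and $M_{000}$ is not.

\section{Obstructions to further decoupling}

We write $\simeq$ for weak homotopy equivalence.

\medskip

\noi{\bf Theorem 4}: {\it Let $n\ge1$, and let the classes $\C_i$ be arbitrary.
\begin{enumerate}
\item[(a)] $M_{nmk}$ is symplectomorphic to $M_{n,m-1,k}\times X$ for some compact symplectic manifold $X$ if and only if the omitted class is of flag type.
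\item[(b)] If $k'<k$, there is no space $X$ with $M_{nmk}\simeq M_{nmk'}\times X$.
\item[(c)] There is a space $X$ with $M_{nmk}\simeq LG/G\times X$ if and only if $k=0$ and every inclusion $\C_i\hookrightarrow G$ is null-homotopic.
\end{enumerate}}

\begin{proof}
By Theorem 3 with $j=0$, $M_{nmk}\simeq\F_k:=M_{1mk}\times G^{n-1}$. This is a principal bundle, for the based loop group $\Omega G\cong LG/G$, over
$$Q_k=\C_1\times\dots\times\C_m\times G^{2k}\times G^{n-1}.$$
By (\ref{red}) it is pulled back from the holonomy bundle $L\G\to G$, whose total space is contractible. So $\F_k$ is the homotopy fibre of the map $\mu:Q_k\to G$ given by
$$\mu=c_1^{-1}\cdots c_m^{-1}\prod_{s=1}^ka_sb_sa_s^{-1}b_s^{-1}.$$
The pull-back of a primitive class in $H^*(G;\bQ)$ is additive under pointwise products of maps, so it vanishes for commutators. It also vanishes on $\C_i$, which has no odd rational cohomology. The generators of the polynomial algebra $H^*(\Omega G;\bQ)$ transgress to these pull-backs, so they extend to $\F_k$. By the Leray--Hirsch theorem there is an isomorphism of algebras
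\be H^*(\F_k;\bQ)\cong H^*(Q_k;\bQ)\otimes H^*(\Omega G;\bQ).\label{LH}\ee

\noi(a) Sufficiency is (\ref{one}). Conversely, let $\C$ be the omitted class and let $2d$ be its dimension. By (\ref{LH}), $X$ has the Betti numbers of $\C$, so $\dim X=2d$. For a simply connected space $Z$, let ${\rm ht}(Z)$ be the largest $a$ such that $\alpha^a\ne0$ for some nilpotent $\alpha\in H^2(Z;\bR)$. This number is additive under tensor products of cohomology algebras, and it is $0$ for $\Omega G$. By (\ref{LH}), ${\rm ht}(\C)={\rm ht}(X)=d$.

So $\C$ has a class of degree two with non-zero top power. An invariant representative of this class is symplectic. A homogeneous symplectic manifold of $G$ covers a coadjoint orbit through its moment map, and coadjoint orbits are simply connected. Hence $\C$ is of flag type.

\medskip

\noi(b) Let ${\sf h}$ be the Coxeter number of $G$. Choose a prime $p$ with ${\sf h}<p<2{\sf h}$, and localise all homotopy groups at $p$. We use three known facts.
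\begin{itemize}
\item $G$ is $p$-equivalent to a product of spheres of odd dimensions between $3$ and $2{\sf h}-1$ \cite{Se,Ku}.
\item For odd $a\ge3$ and $0<b<4p-6$, the group $\pi_{a+b}(S^a)$ vanishes at $p$ unless $b=2p-3$ \cite{Se}.
\item For such $p$, the localised group $G_{(p)}$ is not homotopy commutative \cite{Mc}.
\end{itemize}
The equivalence in the first fact may be taken to be the pointwise product of its restrictions to the spheres. If all Samelson products of these restrictions vanished, $G_{(p)}$ would be homotopy commutative. So for some odd $i,j\le2{\sf h}-1$ the Samelson product $\pi_i(G)\times\pi_j(G)\to\pi_{i+j}(G)$ is non-zero. Put $q=i+j-1$. This number is odd and less than $4p-3$, so $\pi_q(G)$ is torsion-free by the first two facts. The group $\pi_{q+1}(G)$ is finite.

Next, the inclusion of any class $\C=G/H\ni c$ into $G$ is zero on $p$-local homotopy groups. To see this, let $d$ be the order of the Weyl group of $H$. It is prime to $p$, since the order of the Weyl group of $G$ is a product of integers not exceeding ${\sf h}$. The endomorphism $t\mapsto\prod_ww(t)$ of the maximal torus, with $w$ running over the Weyl group of $H$, has image in the identity component of the centre of $H$. It sends $c$ to $c^d$. So the $d$-th pointwise power $uH\mapsto uc^du^{-1}$ of the inclusion is null-homotopic, which proves the claim. Consequently the connecting map $\pi_{q+1}(G)\to\pi_q(\F_0)$ is injective.

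The fibration $\F_k\to G^{2k}$ has fibre $\F_0$. It is a product over $(G\vee G)^k$, where the commutators equal $e$. Hence
\be\pi_*(\F_k)=\pi_*(\F_0)\oplus\bigoplus_{s=1}^k\bigl(\pi_*(G)\oplus\pi_*(G)\bigr),\label{pi}\ee
and these $k+1$ summands are mutually orthogonal for the Whitehead product. Within one copy of $G$ the Whitehead product vanishes. Now take $\alpha\in\pi_i(G)$ and $\alpha'\in\pi_j(G)$ in the two copies belonging to one handle. Their Whitehead product is contracted in $G\times G$ by the top cell of $S^i\times S^j$, and the commutator maps this cell to their Samelson product. So the Whitehead product in $\F_k$ is, up to sign, the image of the Samelson product in $\pi_q(\F_0)$. Each handle thus carries the same non-zero pairing, with values in a finite group.

Suppose that $\F_k\simeq\F_{k'}\times X$. All groups involved are finitely generated over $\bZ_{(p)}$, so direct summands can be cancelled. By (\ref{pi}), $\pi_q(X)\cong\pi_q(G)^{2(k-k')}$ is torsion-free. The span of $[\pi_i,\pi_j]$ has the same rank for $\F_k$ and for $\F_{k'}$. For $X$ it therefore has rank zero, and so it vanishes. It follows that the quotients of $\pi_i$ by the left kernel of the Whitehead pairing with $\pi_j$ are isomorphic for $\F_k$ and $\F_{k'}$. But by orthogonality each handle adds a non-zero direct summand to this quotient. This is a contradiction.

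\medskip

\noi(c) The stated condition is equivalent to $\mu$ being null-homotopic, because the Samelson product found above shows that the commutator map is not null-homotopic. If $\mu$ is null-homotopic, then $\F_k\simeq\Omega G\times Q_k$.

Conversely, suppose $\F_k\simeq\Omega G\times X$. Let $\iota:\Omega G\to\F_k$ be the inclusion of a fibre, let $\pi:\F_k\to\Omega G$ be the projection given by the product decomposition, and put $f=\pi\iota$. We claim that $f$ is a homotopy equivalence. Granting this, $\pi$ and the bundle projection give a weak equivalence $\F_k\to Q_k\times\Omega G$. So the bundle has a homotopy section, and $\mu$ is null-homotopic.

By \cite{B}, $R=H_*(\Omega G;\bZ)$ is a finitely generated commutative ring, free of finite rank in each degree. Its dual ${\cal A}=H^*(\Omega G;\bZ)$ is a subring of a polynomial algebra. By (\ref{LH}), $H^*(X;\bQ)$ is finite-dimensional. Classes of positive degree on $X$ are thus rationally nilpotent, and they restrict to zero in ${\cal A}$. The K\"unneth formula gives
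$$\iota^*H^*(\F_k;\bZ)=f^*{\cal A}.$$

Filter $\F_k$ by the preimages of the skeleta of $Q_k$. The relative homology groups are finitely generated free $R$-modules, and $R$ is Noetherian. So $H_*(\F_k;\bZ)$ is a finitely generated $R$-module. By (\ref{LH}), the induced filtration of $H_*(\F_k;\bQ)$ has free quotients over $R\otimes\bQ$, and its first term is $\iota_*(R\otimes\bQ)$. Hence $\iota_*$ has a graded $R$-linear left inverse over $\bQ$. By finite generation, some positive multiple $N$ of this left inverse maps $H_*(\F_k;\bZ)$ into $R$. Dualising, we obtain
$$N{\cal A}\subset f^*{\cal A},$$
with the same integer $N$ in all degrees.

Thus $f^*$ is rationally invertible and $N(f^*)^{-1}$ is integral. Let $\nu$ be an eigenvalue of $(f^*)^{-1}$, with homogeneous eigenvector $\alpha\in{\cal A}\otimes{\mathbb C}$. Every power $\alpha^a$ is non-zero and has eigenvalue $\nu^a$. So all $N\nu^a$ are algebraic integers, which forces $\nu$ to be one. Therefore $\det f^*=\pm1$ in each degree. As $\Omega G$ is simply connected, $f$ is a homotopy equivalence.
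\end{proof}

\noi{\bf Corollary}: {\it If all classes are of flag type, $LG/G$ is a symplectic direct factor of $M_{nmk}$ if and only if $k=0$.}

\medskip

\noi{\bf Remark 2}: For $N\ge2$, the lifts of the negatives of reflections form a class $S^{2N}\subset Spin(2N+1)$ which is not of flag type. Up to translation, its inclusion lifts the characteristic map of the tangent bundle of $S^{2N+1}$. It is therefore null-homotopic only for $N=3$. For $N\neq 3$, part (c) shows that this Wilson line cannot be split off the disc with any factor at all. For $N=3$, part (a) excludes a compact symplectic factor, and we do not know whether a non-compact one exists.

\section{Decoupled WZNW defects}

We start from the fusion descriptions of the WZNW phase spaces in \cite[Section 6]{K}. All classes below are of flag type.

\begin{enumerate}

\item {\it Bulk model.} Its phase space is $P_{WZ}=(W\fus W^-)_e$. Theorem 2 gives
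$$P_{WZ}\cong LG/G\times T^*G\times V.$$

\item {\it Bulk model with $m$ defects.} Theorem 1 and Lemma 3 give
$$(W\fus W^-\fus\C_1\fus\dots\fus\C_m)_e\cong P_{WZ}\times\Or_1\times\dots\times\Or_m .$$
The left current is preserved everywhere, and the right current outside $I$.

\item {\it Open string between $\C_1$ and $\C_2$.} In the same way,
$$(\C_2\fus\C_1^-\fus W)_e\cong LG/G\times\Or_1^-\times\Or_2 .$$
Each additional defect contributes one more coadjoint orbit.

\item {\it The change of variables for one defect.} Let $\C=\exp\Or_\lambda$, with $\lambda$ as in Lemma 3 and $z=e$. In (\ref{hom}) let $t=t(\sigma)$ go from $1$ to $0$ inside $I$. Write $S=\Ad_u\lambda$, $D={\rm ad}_S$ and $\partial S=[\xi,S]$, with $\xi$ in the image of $D$. On the generating vector fields of $\xi$ and $\xi'$, the two-form in (\ref{hom}) takes the value $\bigl((\sinh tD+(1-t)D)\xi,\xi'\bigr)$. For $g=e^{tS}$ we have $J_g=(\partial t)S+(1-e^{tD})\xi$. Equation (\ref{eom}) becomes
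\be\bigl(1-e^{-tD}+(1-t)D\bigr)\,\xi=(1-e^{-tD})J.\label{kondo}\ee
On the image of $D$, the operator on the left has eigenvalues $1-e^{-{\rm i}ta}+(1-t){\rm i}a$ with $a\neq0$ real. Such a number can vanish only if $t=1$ and $e^{{\rm i}a}=1$. This is excluded because $\lambda$ and $e^\lambda$ have the same centraliser. So the slices satisfy (\ref{reg}), and no subdivision of $I$ is needed. The symplectomorphism consists in solving (\ref{kondo}) and replacing the chiral field $l$ by $e^{-tS}l$, normalised at $\sigma=0$.

Put $p=J-\jp J_g$. Taking $v=\partial x$ in (\ref{eom}) gives $(p,(1-e^{tD})\xi)=0$. Hence $(J,J)-(J',J')=2(p,J_g)=2(\partial t)(p,S)$. Since $(p,S)=(J',S)+\jp(\partial t)(S,S)$, we arrive at
$$(J,J)=\bigl(J'+(\partial t)S,\ J'+(\partial t)S\bigr).$$
The interaction removed from the symplectic form thus reappears in the energy density, and only on the arc $I$. It has the form of the Affleck--Ludwig shift of the current by the impurity spin \cite{AL}, with the delta function replaced by $\partial t$.

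\end{enumerate}

\end{document}
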